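\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Erd\H{o}s--Ne\v{s}et\v{r}il edge-diameter problem for graphs with few paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h_t(\Delta)-1$ be the largest size of a graph of maximum degree at most $\Delta$ whose line graph has diameter at most $t$. Cambie, Cames van Batenburg, de Joannis de Verclos and Kang proved that such a graph has at most $\frac32\Delta^t$ edges, and conjectured that $\frac32$ can be replaced by $1+o(1)$ for $t\neq2$. This is false for $t=3$ and open for $t\geq4$. In this paper, we replace $\frac32$ by $1+19\sqrt{\log_2(2K)/t}+o(1)$ for graphs in which any two vertices are joined by at most $K$ paths of length $t-1$. The constant therefore tends to $1$ with $t$ whenever $K$ is subexponential in $t$. For $K=1$ and every odd $t\geq3$, we prove the conjectured bound itself. Both results hold for all cliques in the $t$-th power of the line graph. The conjecture for arbitrary graphs remains open.
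\end{abstract}

\section{Introduction}

Let $\Gamma=(V,E)$ be a finite simple graph of maximum degree at most $\Delta$, and let $t\geq2$ be an integer. A set $F\subseteq E$ is a {\it $t$-clique} if any two edges of $F$ have endpoints at distance at most $t-1$ in $\Gamma$. Thus $E$ is a $t$-clique exactly when the line graph of $\Gamma$ has diameter at most $t$. Let $h_t(\Delta)-1$ denote the largest size of a graph with this property. The problem of estimating $h_t(\Delta)$ is the edge version of the degree-diameter problem, and was posed by Erd\H{o}s and Ne\v{s}et\v{r}il \cite{E88} (see also \cite{BBPP83}). Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT90} solved the case $t=2$, where blow-ups of the pentagon give the asymptotically optimal value $\frac54\Delta^2$. For general $t$, counting gives $|F|\leq2\Delta^t$ for every $t$-clique $F$. D\k{e}bski and \'Sleszy\'nska-Nowak \cite{DS21} lowered the constant to $\frac74+o(1)$, and Cambie, Cames van Batenburg, de Joannis de Verclos and Kang \cite{CCJK22} proved that
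\begin{equation}\label{eq:old}
|F|\leq\tfrac32\Delta^t .
\end{equation}
They also showed that $|F|\leq\Delta^t$ if $\Gamma$ has no cycle of length $2t+1$, and conjectured that
\begin{equation}\label{eq:conj}
h_t(\Delta)\leq(1+o(1))\Delta^t\qquad(\Delta\to\infty)
\end{equation}
for every $t\neq2$. Cames van Batenburg and Korsky \cite{CK26} recently obtained the matching lower bound for every $t$. Kumar, Mohar and Pragada \cite{KMP26} disproved \eqref{eq:conj} for $t=3$, and left it undecided for $t\geq4$.

In this paper, we improve \eqref{eq:old} for graphs with few paths of length $t-1$ between two vertices, with no assumption on odd cycles. Fix an integer $K\geq1$. We call a sequence of graphs with $\Delta\to\infty$ {\it $K$-sparse} if, uniformly over the vertices $u$, only $o(\Delta^{t-1})$ of the paths of length $t-1$ starting at $u$ end at a vertex that is joined to $u$ by more than $K$ such paths. This covers the graphs with at most $K$ paths of length $t-1$ between any two vertices, a class studied in \cite{C19}. For $K=1$ it covers the graphs of girth at least $2t-1$, and also the graphs that give the lower bound in \cite{CK26}. Let $c_t(K)$ be the supremum of $\limsup|F|/\Delta^t$ over all $K$-sparse sequences and all choices of $t$-cliques $F$ in them. The pentagon shows that $c_2(1)\geq\frac54$, and \eqref{eq:old} gives $c_t(K)\leq\frac32$. We prove that
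\begin{equation}\label{eq:new}
1\leq c_t(K)\leq1+19\sqrt{\frac{\log_2(2K)}{t}},
\end{equation}
and that $c_t(1)=1$ for every odd $t\geq3$. These results do not settle \eqref{eq:conj} for arbitrary graphs. They show that a family violating it by a fixed factor must contain pairs of vertices joined by exponentially many paths in terms of $t$ (Corollary~\ref{cor:exp}). They also determine the asymptotic answer for $t=3$ among graphs without $4$-cycles (Corollary~\ref{cor:girth}).

In Section~\ref{sec:pre}, we fix the notation and approximate a $t$-clique by a partition with boundedly many cells. In Section~\ref{sec:lp}, we give a linear programming bound for $c_t(K)$. As in the bounds of Delsarte \cite{D73} and Nozaki \cite{N15}, its certificate is a polynomial with one condition on its coefficients and one on its values. In Section~\ref{sec:upper}, we construct such a polynomial by interpolation and deduce \eqref{eq:new}. In Section~\ref{sec:odd}, we prove that $c_t(1)=1$ for odd $t$. Section~\ref{sec:con} lists what remains open.

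\section{Preliminaries}\label{sec:pre}

In this section, we collect the estimates used in both of our upper bounds. Put
\[
r=t-1,\qquad s=\lceil r/2\rceil,\qquad N=\Delta^r .
\]
Throughout Sections~\ref{sec:pre}, \ref{sec:lp} and \ref{sec:odd}, the pair $(\Gamma,F)$ runs through a $K$-sparse sequence with $t$-cliques $F$ such that
\[
|F|/\Delta^t\longrightarrow c>1 .
\]
The notation $o(\cdot)$ refers to this sequence, a quantity is {\it bounded} if it has an upper bound independent of the member of the sequence, and all assertions concern sufficiently late members.

Let $A$ be the adjacency matrix of $\Gamma$, and let $P=A/\Delta$. The matrix $P$ is symmetric and non-negative with row sums at most $1$, so its eigenvalues lie in $[-1,1]$. Let $U$ be the set of endpoints of edges of $F$, and let $n=|U|$. We write $A_F$ for the adjacency matrix of the graph $(U,F)$ and $d_F(x)$ for the degree of $x$ in it. Vectors and matrices indexed by $U$ are extended by zero to $V$. The characteristic vector of a set $X$ is $\one_X$, and $\|\cdot\|$ is the Euclidean norm or the corresponding operator norm. For a symmetric matrix $M$ and an integer $j\geq1$, the spectral theorem and Jensen's inequality give
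\begin{equation}\label{eq:jensen}
\|Mf\|\leq\|M^jf\|^{1/j}\,\|f\|^{1-1/j}.
\end{equation}

Let $W(u,x)$ be the number of paths of length $r$ from $u$ to $x$ if this number is at most $K$, and let $W(u,x)=0$ otherwise. At most $\binom{r+1}{2}\Delta^{r-1}$ walks of length $r$ from a given vertex are not paths. Hence
\begin{equation}\label{eq:WR}
A^r=W+R,
\end{equation}
where $W$ and $R$ are symmetric matrices with non-negative integer entries, the entries of $W$ are at most $K$, and the row sums of $R$ are $o(N)$. In particular, $\|R\|=o(N)$.

For an edge $uv$, at most $2(\Delta-1)^i$ vertices are at distance $i$ from $\{u,v\}$. So at most $2N$ vertices are within distance $r$ of $\{u,v\}$, and only $o(N)$ are within distance $r-1$. If $uv\in F$, then the former set contains an endpoint of every edge of $F$. It follows that $|F|\leq2\Delta^t$ and $c\leq2$.

\begin{lemma}\label{lem:size}
There is a constant $C$, depending only on $c$, such that $n\leq CN$.
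\end{lemma}
\begin{proof}
Let $\gamma=(c-1)/4$ and $Y=\{x:d_F(x)\geq\gamma\Delta\}$, so that $|Y|\leq4N/\gamma$. Suppose that an edge $uv\in F$ has $(A^r\one_Y)(v)<\gamma N$. At most $N$ vertices are at distance $r$ from $u$, and fewer than $\gamma N$ vertices of $Y$ are at distance $r$ from $v$. Thus at most $(1+\gamma+o(1))N$ vertices of $Y$ are within distance $r$ of $\{u,v\}$, and each lies on at most $\Delta$ edges of $F$. The other vertices within distance $r$ of $\{u,v\}$ lie on at most $2N\cdot\gamma\Delta$ edges of $F$ in total. This gives $c\leq1+3\gamma$, which is false. Therefore $(A^r\one_Y)(v)\geq\gamma N$ for every $v\in U$. Summing over $v$, we get $\gamma Nn\leq N|Y|$, and so $n\leq4N/\gamma^2$.
\end{proof}

\begin{lemma}\label{lem:even}
Uniformly over $X\subseteq V$, we have
\[
\|P^s\one_X\|^2\leq K|X|^2/N+o(|X|).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:WR}, we have $NP^{2s}=P^{2s-r}W+P^{2s-r}R$, where $2s-r\in\{0,1\}$. The first term has entries at most $K$, and the second has row sums $o(N)$. Now use $\|P^s\one_X\|^2=\one_X^\top P^{2s}\one_X$.
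\end{proof}

The {\it projection} $Q$ of a partition of $U$ replaces a vector by its average on each cell. The next lemma is a spectral form of the weak regularity lemma of Frieze and Kannan \cite{FK99}.

\begin{lemma}\label{lem:round}
Let $M$ be a symmetric matrix indexed by $U$ with entries in $[0,K]$, and let $0<\varepsilon<1$. Then $U$ has a partition, whose number of cells is bounded in terms of $\varepsilon$, such that $\|M(I-Q)\|\leq\varepsilon Kn$.
\end{lemma}
\begin{proof}
Since $\operatorname{tr}M^2\leq K^2n^2$, at most $4/\varepsilon^2$ eigenvalues of $M$ exceed $\varepsilon Kn/2$ in absolute value. Let $\phi_1,\phi_2,\ldots$ be orthonormal eigenvectors for them. The eigenvalue equation gives $|\phi_i(x)|\leq2/(\varepsilon\sqrt n)$ for all $x$. Group the vertices $x$ according to the integer parts of the numbers $4\sqrt n\,\phi_i(x)/\varepsilon^2$. The number of cells is bounded in terms of $\varepsilon$, and $\|(I-Q)\phi_i\|\leq\varepsilon^2/4$. Hence
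\[
\|(I-Q)M\|\leq\frac{\varepsilon Kn}{2}+Kn\Big(\sum_i\|(I-Q)\phi_i\|^2\Big)^{1/2}\leq\varepsilon Kn.\qedhere
\]
\end{proof}

Although $F$ is sparse, it can be approximated in the same way. For a related use of weak regularity in graphs with few $4$-cycles, see \cite{CFSZ21}.

\begin{lemma}\label{lem:reg}
For every $\varepsilon>0$, there is a partition of $U$ with a bounded number of cells such that $\|A_F-QA_FQ\|\leq\varepsilon\Delta$.
\end{lemma}
\begin{proof}
Let $M$ be the entrywise minimum of $A_F^r$ and $W$. Then $0\leq A_F^r-M\leq R$ entrywise, so $\|A_F^r-M\|=o(N)$. By Lemmas~\ref{lem:size} and \ref{lem:round}, a partition with a bounded number of cells satisfies $\|A_F^r(I-Q)\|\leq(\varepsilon\Delta/2)^r$. By \eqref{eq:jensen}, we obtain $\|A_F(I-Q)\|\leq\varepsilon\Delta/2$. The lemma follows from $A_F-QA_FQ=A_F(I-Q)+(I-Q)A_FQ$.
\end{proof}

\section{Linear programming bound for $t$-cliques}\label{sec:lp}

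In this section, we bound $c_t(K)$ by means of a polynomial. At most $2\Delta^t$ walks of length $t$ start at the two ends of an edge, and we compare them with the $2|F|$ oriented edges of $F$. The polynomial controls the loss in this comparison.

\begin{theorem}\label{thm:lp}
Let $p(\lambda)=\sum_jp_j\lambda^j$ be a real polynomial, and let $\alpha,\beta\geq0$ satisfy
\[
\sum_j|p_j|\leq\alpha,\qquad
|\lambda^r-\lambda^{r+2}-p(\lambda)|\leq\beta|\lambda|^s\quad(-1\leq\lambda\leq1).
\]
Put $\sigma=\alpha+\beta\sqrt K$. Then $c\leq1+\sqrt{2\sigma c}$. In particular,
\[
c_t(K)\leq1+2\sqrt\sigma .
\]
\end{theorem}
\begin{proof}
Fix $0<\gamma<1$, and take the partition given by Lemma~\ref{lem:reg} for $\varepsilon=\gamma^3$. For a cell $X$, let
\[
a_X=A^r\one_X/|X|,\qquad b_X=Pa_X,\qquad m_X=\sum_{x\in X}d_F(x).
\]
Note that $m_X\leq\Delta|X|$ and $\sum_Xm_X=2|F|$. Let $\Phi(z)=\min(z,1)$, applied to vectors entrywise.

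We first show that $\Phi(a_X(v))$ is usually close to $\Phi(b_X(u))$ for adjacent $u$ and $v$. Fix $X$ and omit it from $a_X$ and $b_X$. The function $\Phi$ is non-decreasing and $1$-Lipschitz. Summing over the ordered pairs $(u,v)$ of adjacent vertices of $\Gamma$, and using that the degrees are at most $\Delta$, we get
\begin{align*}
\sum_{(u,v)}\big(\Phi(a(v))-\Phi(b(u))\big)^2
&\leq\sum_{(u,v)}\big(\Phi(a(v))-\Phi(b(u))\big)\big(a(v)-b(u)\big)\\
&\leq\Delta\big(\ip{\Phi(a)}{a-Pb}+\ip{\Phi(b)}{b-Pa}\big)\\
&=\Delta\ip{\Phi(a)}{(I-P^2)a}.
\end{align*}
With $\psi(\lambda)=\lambda^r-\lambda^{r+2}-p(\lambda)$, we have
\[
(I-P^2)a=\frac N{|X|}\big(p(P)\one_X+\psi(P)\one_X\big).
\]
Since $0\leq\Phi(a)\leq1$ and the column sums of each $P^j$ are at most $1$, we have $|\ip{\Phi(a)}{p(P)\one_X}|\leq\alpha|X|$. Moreover, $\|\Phi(a)\|^2\leq\sum_va(v)\leq N$, and Lemma~\ref{lem:even} yields
\[
\|\psi(P)\one_X\|\leq\beta\|P^s\one_X\|\leq\beta\sqrt{K/N}\,|X|+o(\sqrt{|X|}).
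\]
The sum of squares above is therefore at most $\Delta^t\big(\sigma+o(\sqrt{N/|X|})\big)$. Multiply by $m_X$ and sum over the cells. Their number is bounded and $n\leq CN$, so
\begin{equation}\label{eq:energy}
\sum_Xm_X\sum_{(u,v)}\big(\Phi(a_X(v))-\Phi(b_X(u))\big)^2\leq(2\sigma c+o(1))\Delta^{2t}.
\end{equation}
For $uv\in F$, define
\[
D(uv)=\sum_Xm_X\Big(|\Phi(a_X(v))-\Phi(b_X(u))|+|\Phi(a_X(u))-\Phi(b_X(v))|\Big).
\]
By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the sum of $D$ over $F$ is at most $2|F|(\sqrt{2\sigma c}+o(1))\Delta^t$. From now on, we fix an edge $uv\in F$ with
\begin{equation}\label{eq:D}
D(uv)\leq(2\sqrt{2\sigma c}+o(1))\Delta^t.
\end{equation}

Let $g=A^r\one_{\{u,v\}}$ and $Z=\{x\in U:g(x)=0\}$. No vertex of $Z$ is at distance exactly $r$ from $\{u,v\}$. Since $F$ is a $t$-clique, every edge of $F$ inside $Z$ thus has an endpoint within distance $r-1$ of $\{u,v\}$. Hence $\one_Z^\top A_F\one_Z=o(\Delta^t)$. Let $S$ be the union of the cells $X$ with $|X\cap Z|\geq\gamma|X|$, and let $T=U\setminus S$. Then
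\begin{equation}\label{eq:three}
2|F|=\one_S^\top A_F\one_S+\one_T^\top A_F\one_S+\sum_{X\subseteq T}m_X,
\end{equation}
and we estimate the three terms in turn.

We have $\one_S=Q\one_S\leq\gamma^{-1}Q\one_Z$ entrywise. By the choice of the partition,
\[
\one_S^\top A_F\one_S\leq\gamma^{-2}\,\one_Z^\top QA_FQ\one_Z\leq\gamma\Delta n+o(\Delta^t).
\]
Next, $\one_T\leq g+\one_{T\cap Z}$ entrywise and $|T\cap Z|\leq\gamma n$, so
\[
\one_T^\top A_F\one_S\leq g^\top A\one_S+\gamma\Delta n.
\]
Finally, let $X\subseteq T$ be a cell. The number $a_X(u)+a_X(v)$ is the average of $g$ on $X$, which is at least $1-\gamma$. Hence also $\Phi(a_X(u))+\Phi(a_X(v))\geq1-\gamma$. Since $\Delta|X|(b_X(u)+b_X(v))=g^\top A\one_X$, we obtain
\begin{align*}
\sum_{X\subseteq T}m_X
&\leq\gamma\Delta n+D(uv)+\sum_{X\subseteq T}m_X\big(b_X(u)+b_X(v)\big)\\
&\leq\gamma\Delta n+D(uv)+g^\top A\one_T.
\end{align*}

Now $g^\top A(\one_S+\one_T)$ counts walks of length $t$ starting at $u$ or $v$, so it is at most $2\Delta^t$. Substituting these estimates and \eqref{eq:D} in \eqref{eq:three} gives
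\[
2c\leq2+2\sqrt{2\sigma c}+3C\gamma.
\]
Letting $\gamma\to0$ proves the first assertion. The second follows from $c\leq2$.
\end{proof}

\section{Upper bound for graphs with few paths}\label{sec:upper}

In this section, we choose the polynomial in Theorem~\ref{thm:lp}. The choice $p=0$ already gives a bound that tends to $1$ for fixed $K$ (see Example~\ref{ex:zero}). To reach subexponential $K$, we use a finite analogue of the interpolation formula of M.~Riesz \cite{R14} for Bernstein's inequality.

\begin{lemma}\label{lem:poly}
Let $\ell$ and $L$ be positive integers, with $L$ odd and $8\ell L\leq t$. Then there is a polynomial satisfying the conditions of Theorem~\ref{thm:lp} with
\[
\alpha=\frac\pi L,\qquad\beta=\frac{8}{4^{\ell}\,t}.
\]
\end{lemma}
\begin{proof}
For $1\leq j\leq\ell$, put
\[
z_j=(2j-1)L,\qquad
\kappa_j=\frac1{z_j}\prod_{i\neq j}\frac{z_i^2-1}{z_i^2-z_j^2},
\]
and let
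\[
p(\lambda)=\sum_{j=1}^\ell\kappa_j\big(\lambda^{t-z_j}-\lambda^{t+z_j}\big).
\]
Since $z_i^2-z_j^2=4L^2(i-j)(i+j-1)$, we can compute
\begin{align*}
|\kappa_j|
&\leq\frac1{z_j}\prod_{i\neq j}\frac{z_i^2}{|z_i^2-z_j^2|}
=\frac{1}{(2j-1)^2L}\cdot\frac{((2\ell-1)!!)^2}{4^{\ell-1}(\ell-j)!\,(\ell+j-1)!}\\
&\leq\frac{1}{(2j-1)^2L}\cdot\frac{4\ell}{16^\ell}\binom{2\ell}{\ell}^2
\leq\frac{4}{\pi(2j-1)^2L}.
\end{align*}
Here we used $(\ell-j)!\,(\ell+j-1)!\geq(\ell-1)!\,\ell!$ and $\binom{2\ell}\ell\leq4^\ell/\sqrt{\pi\ell}$. As $\sum_{j\geq1}(2j-1)^{-2}=\pi^2/8$, it follows that $2\sum_j|\kappa_j|\leq\pi/L$.

All exponents in $\psi(\lambda)=\lambda^{t-1}-\lambda^{t+1}-p(\lambda)$ have the same parity, because every $z_j$ is odd. So it suffices to bound $\psi(\lambda)$ for $\lambda=e^{-x}$ with $x\geq0$. Let $G(z)=\lambda^{t+z}$, and let $H$ be the polynomial of degree less than $2\ell$ that agrees with $G$ at $\pm z_1,\ldots,\pm z_\ell$. Then $(H(-z)-H(z))/z$ is a polynomial in $z^2$ of degree less than $\ell$, and Lagrange's formula shows that $H(-1)-H(1)=p(\lambda)$. Newton's remainder formula at $1$ and $-1$ gives, in terms of divided differences,
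\[
|\psi(\lambda)|=2\,\big|G[-1,1,\pm z_1,\ldots,\pm z_\ell]\big|\prod_j(z_j^2-1)
\leq\frac{2\,|G^{(2\ell+1)}(\xi)|}{(2\ell+1)!}\prod_jz_j^2
\]
for some $\xi$ with $|\xi|\leq z_\ell<t/4$. Since $s\leq t/2$, we have
\[
|G^{(2\ell+1)}(\xi)|\leq\lambda^sx^{2\ell+1}e^{-xt/4}\leq\lambda^s(2\ell+1)!\,(4/t)^{2\ell+1}.
\]
The arithmetic mean of the $z_j$ is $\ell L\leq t/8$, so $\prod_jz_j^2\leq(t/8)^{2\ell}$. Therefore $|\psi(\lambda)|\leq8\cdot4^{-\ell}\lambda^s/t$.
\end{proof}

\begin{theorem}\label{thm:main}
For all integers $t\geq2$ and $K\geq1$,
\[
c_t(K)\leq1+19\sqrt{\frac{\log_2(2K)}t}.
\]
\end{theorem}
\begin{proof}
Let $\ell=\lceil\frac14\log_2(2K)\rceil$. Then $1\leq\ell\leq\log_2(2K)$ and $4^\ell\geq\sqrt K$. If $t<8\ell$, the stated bound exceeds $2$ and there is nothing to prove. Otherwise, let $L$ be the largest odd integer not exceeding $t/(8\ell)$, so that $L\geq t/(24\ell)$. The polynomial of Lemma~\ref{lem:poly} has
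\[
\sigma\leq\frac{24\pi\ell+8}t\leq\frac{84\ell}t.
\]
The result follows from Theorem~\ref{thm:lp}, since $2\sqrt{84}<19$.
\end{proof}

\begin{example}\label{ex:zero}
Let $t\geq4$ be even and $K=1$. For $j=r-s=(t-2)/2$, the maximum of $|\lambda|^j(1-\lambda^2)$ on $[-1,1]$ is at most $2/(ej)$. Thus $p=0$ gives $\sigma\leq4/(e(t-2))$. The inequality $c\leq1+\sqrt{2\sigma c}$ is stronger than \eqref{eq:old} once $\sigma<1/12$, which holds for $t\geq20$.
\end{example}

The constant $1$ cannot be lowered. The following construction is taken from \cite[Section~4]{CK26}, and we only need to check that it is $1$-sparse.

\begin{proposition}\label{prop:lower}
We have $c_t(K)\geq1$ for all $t\geq2$ and $K\geq1$.
\end{proposition}
\begin{proof}
The main theorem of \cite{CK26} states that, for fixed $r$, the largest order of a graph of maximum degree at most $d$ and diameter at most $r$ is $(1+o(1))d^r$. Take such a graph with $d=\Delta-1$. Let $\Gamma$ have two copies $x_0,x_1$ of each of its vertices $x$, and join $x_0$ to $y_1$ if $x$ and $y$ are equal or adjacent. Then $\Gamma$ is bipartite with maximum degree at most $\Delta$. From any vertex, the walks of length $r$ reach all $(1-o(1))N$ vertices of one side. Hence $E$ is a $t$-clique. There are at most $N$ such walks, so only $o(N)$ of them share their last vertex with another. For the same reason, every vertex has degree $(1-o(1))\Delta$. Thus the sequence is $1$-sparse and $|E|=(1-o(1))\Delta^t$.
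\end{proof}

Theorem~\ref{thm:main} can be read as a statement about arbitrary graphs.

\begin{corollary}\label{cor:exp}
Let $\varepsilon>0$, and let $K$ be an integer with $1\leq K<2^{\varepsilon^2t/361-1}$. Then there is $\eta>0$ such that the following holds for all large $\Delta$. If $\Gamma$ has a $t$-clique of size at least $(1+\varepsilon)\Delta^t$, then for some vertex $u$, at least $\eta\Delta^{t-1}$ paths of length $t-1$ from $u$ end at vertices joined to $u$ by more than $K$ such paths.
\end{corollary}
\begin{proof}
Otherwise there is a $K$-sparse sequence showing that $c_t(K)\geq1+\varepsilon$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Non-existence of large $t$-cliques for odd $t$}\label{sec:odd}

In this section, we remove the error term when $K=1$ and $t$ is odd.

\begin{theorem}\label{thm:odd}
If $t\geq3$ is odd, then $c_t(1)=1$.
\end{theorem}

By Proposition~\ref{prop:lower}, it suffices to derive a contradiction from $c>1$. Here $r=2s$, so $A^r$ is positive semidefinite, and $W$ is a $(0,1)$-matrix. Let $W_U$ be the restriction of $W$ to $U\times U$. We first show that most pairs of edges of $F$ have endpoints in two cells between which $W$ is almost complete.

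\begin{lemma}\label{lem:corner}
For every $0<\gamma<1$, there is a partition of $U$ with a bounded number of cells and the following properties, where $\overline W=QW_UQ$.
\begin{enumerate}
\item[\rm(i)] $\|W_U(I-Q)\|\leq\gamma N$.
\item[\rm(ii)] All but at most $\gamma|F|^2$ pairs $(e,f)\in F^2$ have endpoints $u\in e$ and $x\in f$ with $\overline W(u,x)\geq1-\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a symmetric matrix $M$ and matrices $Z_1,\ldots,Z_4$ with entries in $[-1,1]$, all indexed by $U$, let
\[
\Lambda(M;Z_1,\ldots,Z_4)=\!\!\sum_{u,v,x,y}\!\!M(u,v)M(x,y)Z_1(u,x)Z_2(v,x)Z_3(u,y)Z_4(v,y).
\]
We write $\Lambda(M;Z)$ if all four $Z_i$ equal $Z$. Let $J$ be the all-ones matrix. If $u$ and $x$ are within distance $r$ and $W(u,x)=0$, then either their distance is less than $r$ or $R(u,x)\geq1$. For each $u$, there are $o(N)$ such vertices $x$. Since $F$ is a $t$-clique, it follows that
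\begin{equation}\label{eq:zero}
\Lambda(A_F;J-W_U)=o(\Delta^{2t}).
\end{equation}

Fix a small $\varepsilon>0$. Let $Q_0$ be the projection given by Lemma~\ref{lem:reg}, and let $k$ be a bound for its number of cells. Obtain $M$ from $Q_0A_FQ_0$ by replacing with zeros the rows and columns that belong to cells of size less than $\varepsilon n/k$. Then $M$ is non-negative, its row sums are at most $\Delta$, and its entries are at most $\Delta k/(\varepsilon n)$. For vectors $f,g$ with entries in $[-1,1]$, we have $|f^\top(A_F-M)g|\leq3\varepsilon\Delta n$. Replacing the two factors $A_F$ one at a time, we get
\begin{equation}\label{eq:swap}
|\Lambda(A_F;Z)-\Lambda(M;Z)|\leq6\varepsilon\Delta^2n^2
\end{equation}
for every $Z$ with entries in $[-1,1]$.

By Lemma~\ref{lem:round}, there is a partition with a bounded number of cells such that $\|W_U(I-Q)\|\leq\varepsilon^3n/k^2$. This gives (i) if $\varepsilon$ is small, and also $\|W_U-\overline W\|\leq2\varepsilon^3n/k^2$. Suppose that $Z_1=W_U-\overline W$. For fixed $v$ and $y$, the sum over $u$ and $x$ in $\Lambda(M;Z_1,\ldots,Z_4)$ is a bilinear form in $Z_1$, evaluated at two vectors of norm at most $\Delta k/(\varepsilon\sqrt n)$. Hence $|\Lambda(M;Z_1,\ldots,Z_4)|\leq2\varepsilon\Delta^2n^2$. The same bound holds if another $Z_i$ equals $W_U-\overline W$. Therefore
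\[
|\Lambda(M;J-W_U)-\Lambda(M;J-\overline W)|\leq8\varepsilon\Delta^2n^2.
\]
Together with \eqref{eq:zero} and \eqref{eq:swap}, this yields
\[
\Lambda(A_F;J-\overline W)\leq20\varepsilon\Delta^2n^2+o(\Delta^{2t}).
\]
All terms of this sum are non-negative, and each exceptional pair in (ii) contributes at least $\gamma^4$. Since $\Delta n\leq C|F|$, property (ii) holds if $\varepsilon$ is small enough.
\end{proof}

\subsection{Reduction to three sets}

Fix a small $\gamma>0$, put $\rho=2\sqrt\gamma$, and take the partition of Lemma~\ref{lem:corner}. The constants implied by $O(\cdot)$ below depend only on $t$ and $c$. For a vertex $x$ in a cell $X$, define
\[
\boldsymbol a(x)=\sqrt N\,P^s\one_X/|X|.
\]
Then $\ip{\boldsymbol a(u)}{\boldsymbol a(x)}$ is the average of $A^r$ over the product of the cells of $u$ and $x$, so it is at least $\overline W(u,x)$. By Lemma~\ref{lem:even}, the inequality $\|\boldsymbol a(x)\|^2\leq1+\gamma$ can fail only in cells of size $o(N)$, and hence for $o(N)$ vertices in total.

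Call $u$ and $x$ {\it close} if both satisfy this inequality and $\overline W(u,x)\geq1-\gamma$. In this case
\[
\|\boldsymbol a(u)-\boldsymbol a(x)\|\leq\rho,\qquad\|\boldsymbol a(u)\|\geq1-\rho.
\]
Call $u$ {\it long} if $\|\boldsymbol a(u)\|\geq1-\rho$. Two edges of $F$ are {\it linked} if they have close endpoints, and an edge is {\it typical} if it is linked to all but at most $\rho|F|$ edges of $F$. At most $2\gamma|F|^2$ ordered pairs are not linked, so at most $\rho|F|/2$ edges are not typical.

Let $B(u,k)=\{x\in U:\|\boldsymbol a(x)-\boldsymbol a(u)\|\leq k\rho\}$, which is a union of cells. Suppose that $u$ is long and $k\leq20$, and write $B=B(u,k)$. The vector $\sqrt N\,P^s\one_B=\sum_{x\in B}\boldsymbol a(x)$ has norm at least $(1-21\rho)|B|$. Hence
\begin{equation}\label{eq:ball}
(1-O(\rho))\frac{|B|^2}N\leq\|P^s\one_B\|^2\leq\|P\one_B\|^2\leq|B|.
\end{equation}
In particular, $|B|\leq(1+O(\rho))N$.

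\begin{lemma}\label{lem:triangle}
If $\gamma$ is small enough, there are long vertices $u_1,u_2,u_3$ such that the sets $B_i=B(u_i,2)$ are pairwise disjoint, and all but at most $3\rho|F|$ edges of $F$ join two different sets $B_i$.
\end{lemma}
\begin{proof}
If $u$ is long, then at most $(1+O(\rho))\Delta^t$ edges have an endpoint in $B(u,20)$. Since $c>1$ and $\rho$ is small, more than $3\rho|F|$ edges of $F$ have no endpoint in $B(u,20)$.

Take a typical edge $e_0=u_1u_2$. At least one of its ends is long, say $u_1$. If $u_2$ is not long, or if $\|\boldsymbol a(u_1)-\boldsymbol a(u_2)\|\leq19\rho$, then every edge linked to $e_0$ has an endpoint in $B(u_1,20)$. This is impossible, so $u_2$ is long and $\|\boldsymbol a(u_1)-\boldsymbol a(u_2)\|>19\rho$.

Among the edges with no endpoint in $B(u_2,20)$, there is a typical edge $e_1$ linked to $e_0$. We can write $e_1=v_1u_3$, where $v_1$ is close to $u_1$. Among the edges with no endpoint in $B(u_1,20)$, there is a typical edge $e_2$ linked to both $e_0$ and $e_1$. We can write $e_2=v_2w$, where $v_2$ is close to $u_2$. By these choices, $v_1$ is close to neither end of $e_2$, and $u_3$ is not close to $v_2$. So $u_3$ is close to $w$. It follows that $u_3$ is long, and that $\boldsymbol a(u_1),\boldsymbol a(u_2),\boldsymbol a(u_3)$ are pairwise more than $19\rho$ apart. In particular, $B_1,B_2,B_3$ are pairwise disjoint.

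All but at most $3\rho|F|$ edges of $F$ are linked to each of $e_0,e_1,e_2$. Such an edge has an endpoint in each of $B_1\cup B_2$, $B_1\cup B_3$ and $B_2\cup B_3$, so it joins two different sets $B_i$.
\end{proof}

\subsection{Counting edges between the three sets}

Let $\mu_i=|B_i|/N$ and $f_i=P\one_{B_i}$. For $i\neq j$, let $w_{ij}\Delta^t$ be the number of edges of $\Gamma$ between $B_i$ and $B_j$. Put $\delta=\rho^{1/s}$.

\begin{lemma}\label{lem:flat}
If $\{i,j,k\}=\{1,2,3\}$, then $\ip{f_i}{f_j}\geq(w_{ik}w_{jk}-O(\delta))N$.
\end{lemma}
\begin{proof}
The average of $f_i$ on $B_k$ is $w_{ik}/\mu_k$. Let $g_i$ equal $f_i-w_{ik}/\mu_k$ on $B_k$ and zero elsewhere. Its entries lie in $[-1,1]$ and have sum zero, so
\[
\|P^sQg_i\|=\frac1{\sqrt N}\Big\|\sum_{x\in B_k}g_i(x)\big(\boldsymbol a(x)-\boldsymbol a(u_k)\big)\Big\|=O(\rho\sqrt N).
\]
For $g'=(I-Q)g_i$, equation \eqref{eq:WR} and Lemma~\ref{lem:corner}(i) give
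\[
\|P^sg'\|^2=\ip{g'}{(W+R)g'}/N\leq(\gamma+o(1))n=O(\rho^2N).
\]
Thus $\|P^sg_i\|=O(\rho\sqrt N)$, and $\|Pg_i\|=O(\delta\sqrt N)$ by \eqref{eq:jensen}. It follows that
\[
\|g_i\|^2=\ip{g_i}{f_i}=\ip{Pg_i}{\one_{B_i}}=O(\delta N).
\]
The same holds for $g_j$. Since $f_i$ and $f_j$ are non-negative,
\[
\ip{f_i}{f_j}\geq\sum_{x\in B_k}f_i(x)f_j(x)=\frac{w_{ik}w_{jk}}{\mu_k}N+\ip{g_i}{g_j}.
\]
The lemma follows because $w_{ik},w_{jk}\leq\mu_k\leq1+O(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Number the sets so that $w_{23}$ is the smallest of the $w_{ij}$, and put $y=w_{12}+w_{13}$. By Lemma~\ref{lem:triangle}, we have $y+w_{23}\geq c-O(\rho)$. Hence $y\geq\frac12$ if $\rho$ is small. The degree bound gives $y\leq\mu_1$.

The entries of $f_1+f_2+f_3$ are at most $1$, and the entries of $f_1$ have sum at most $|B_1|$. So $\ip{f_1}{f_1+f_2+f_3}\leq\mu_1N$. By \eqref{eq:ball} and Lemma~\ref{lem:flat}, this implies that
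\[
\mu_1^2+w_{23}\,y\leq\mu_1+O(\delta).
\]
As $\frac12\leq y\leq\mu_1$, we have $\mu_1(1-\mu_1)\leq y(1-y)$. Therefore $w_{23}\leq1-y+O(\delta)$, and so $c\leq1+O(\delta)$. For small $\gamma$, this contradicts $c>1$.
\end{proof}

\begin{corollary}\label{cor:girth}
Let $t\geq3$ be odd. In a graph of maximum degree at most $\Delta$ and girth at least $2t-1$, every $t$-clique has at most $(1+o(1))\Delta^t$ edges. Moreover, the largest size of a graph with maximum degree at most $\Delta$, no $4$-cycle, and line graph of diameter at most $3$ is $(1+o(1))\Delta^3$.
\end{corollary}
\begin{proof}
In both cases any two vertices are joined by at most one path of length $t-1$, so the upper bounds follow from Theorem~\ref{thm:odd}. For the lower bound, take the incidence graph of a projective plane whose order is the largest prime below $\Delta$.
\end{proof}

\section{Conclusions}\label{sec:con}

In this paper, we bounded the size of $t$-cliques in graphs with few paths of length $t-1$ between two vertices. For $K$ subexponential in $t$, the leading constant $c_t(K)$ tends to $1$, whereas \eqref{eq:old} gives only $\frac32$. For $K=1$ and odd $t\geq3$, the constant is exactly $1$. In particular, the counterexamples to \eqref{eq:conj} for $t=3$ cannot be made free of $4$-cycles.

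Two questions are left. For even $t\geq4$, the matrix $A^{t-1}$ is not positive semidefinite, and we do not know whether $c_t(1)=1$. For arbitrary graphs, we have no substitute for Lemmas~\ref{lem:even} and \ref{lem:reg}, and we do not know whether $\limsup_{\Delta\to\infty}h_t(\Delta)/\Delta^t$ tends to $1$ with $t$.

\end{document}
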